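# Which spheres can be shrunk at a polynomial rate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrontsios-Garitsis proved that a topological sphere in $\mathbb R^d$ of lower box dimension greater than $d-1$ generates no polynomially concentric collection of similar copies. He asked which spheres do, and for which exponents. We show that they are exactly the Lipschitz graphs along a family of logarithmic spirals, and that each of them can be shrunk at every rate. We also determine exactly which rates force this rigidity and, for every rate, the largest possible dimension of a generating sphere.

## 1. Introduction

Fix $d\ge2$. Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$ and $\mathbb S=\partial\mathbb B$. A *topological sphere* is a set $S=f(\mathbb S)$, where $f$ is a homeomorphism of $\mathbb R^d$. It bounds $K=f(\mathbb B)$ and *surrounds* the interior points of $K$. A *rate* is a sequence $a=(a_n)_{n\ge1}$ decreasing strictly to $0$. We write
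$$\Delta_n=a_n-a_{n+1},\qquad \varepsilon_n=\Delta_n/a_n .$$

Following [CG, Definition 1.1], we say that $S$ **admits the rate $a$** if there are similarities $g_n$, a point $x_0$ and constants $c_1,c_2\in(0,1]$ such that, for all large $n$, the sphere $S_n=g_nS$ surrounds $x_0$ and
$$\max_{x\in S_n}|x-x_0|=c_1a_n,\qquad \operatorname{dist}(S_n,S_{n+1})=c_2\Delta_n. \tag{1}$$
The union of the $S_n$ is called a concentric sphere collection, and it is $p$-concentric if $a_n=n^{-p}$. The position of $x_0$ is immaterial, since the collection can be translated.

The requirement that $S_n$ surround $x_0$ is implicit in the definition in [CG] and is used in Section 3 there. It cannot be dropped. Indeed, for any $S$, copies having a diameter along the segments $[a_n-\Delta_n/2,\,a_n]e_1$ satisfy (1) with $x_0=0$.

### Previous results

To my knowledge, the best known restriction on $S$ is the following.

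**Theorem** (Chrontsios-Garitsis [CG, Theorem 1.2]). *If $\underline{\dim}_BS>d-1$, then $S$ admits no rate $n^{-p}$ with $p>0$.*

In the other direction, [CG] observes that regular polygons admit polynomial rates. Section 5 of [CG] asks for a characterization of the spheres that admit a polynomial rate, and whether the possible exponents $p$ depend on the sphere. The related papers [Mi, T] compute dimensions of unions of concentric round spheres, or of subsets of them.

### New results

Call $S$ a **Lipschitz spiral graph** if
$$S=\{z+e^{u(\xi)(I+A)}\xi:\ \xi\in\mathbb S\} \tag{2}$$
for some $z\in\mathbb R^d$, skew-symmetric matrix $A$ and Lipschitz function $u:\mathbb S\to\mathbb R$. For $A=0$ this is a Lipschitz radial graph.

For a rate $a$ and a function $\omega\ge0$ on $(0,1)$, put
$$\|\omega\|_a=\sup_n\frac1{a_n}\sum_{k\ge n}a_k\,\omega(\varepsilon_k).$$
For $\omega(t)=t$ the sum telescopes, so $\|t\|_a=1$. Define
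$$\Theta(a)=\lim_{\delta\downarrow0}\|t\mathbf 1_{t\le\delta}\|_a,\qquad \alpha(a)=\inf\{\beta>0:\|t^\beta\|_a<\infty\}\in[0,1].$$
We call $a$ **gradual** if $\Theta(a)>0$. Every rate with $a_{n+1}/a_n\to1$ is gradual, with $\Theta(a)=1$. This includes $n^{-p}$, and also $e^{-n^\gamma}$ for $0<\gamma<1$.

Our main theorem answers both questions of [CG].

**Theorem A.** *For a topological sphere $S\subset\mathbb R^d$, the following are equivalent.*

1. *$S$ admits the rate $n^{-p}$ for some $p>0$.*
2. *$S$ admits some gradual rate.*
3. *$S$ is a Lipschitz spiral graph.*
4. *$S$ admits every rate.*

*In this case $S$ is the image of $\mathbb S$ under a bi-Lipschitz homeomorphism of $\mathbb R^d$.*

Such a sphere is therefore rectifiable and Ahlfors $(d-1)$-regular. In particular, the hypotheses $\dim_BS=\dim_AS=d-1$ in [CG, Theorems 3.1 and 3.3] hold automatically. Section 7 shows that the matrix $A$ is needed, and that some real-analytic spheres admit no polynomial rate.

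The next theorem shows that "gradual" is exactly the right condition. It also gives the sharp form of the theorem of [CG] for every rate.

**Theorem B.** *Let $a$ be a rate.*

1. *If $a$ is not gradual, then some topological sphere with $\mathcal H^{d-1}(S)=\infty$ admits $a$.*
2. *Every topological sphere that admits $a$ satisfies $\underline{\dim}_BS\le d-\alpha(a)$. Some topological sphere that admits $a$ satisfies $\dim_HS=\underline{\dim}_BS=d-\alpha(a)$.*

Gradual rates have $\alpha=1$, since $t\mathbf 1_{t\le\delta}\le\delta^{1-\beta}t^\beta$ for $\beta<1$. Geometric rates have $\alpha=0$.

The rigidity in Theorem A needs neither a topological assumption, nor equality in (1), nor that the maps be similarities. An **$a$-nest** is a sequence of nonempty compact sets $K_n$ such that, for some $c,C>0$ and all large $n$,
$$\operatorname{diam}K_n\le Ca_n,\qquad K_{n+1}+c\Delta_n\mathbb B\subset K_n. \tag{3}$$

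**Theorem C.** *Let $K\subset\mathbb R^d$ be compact with nonempty interior, and let $a$ be gradual. Suppose that $(g_nK)$ is an $a$-nest for some invertible affine maps $g_n$. Then $K$ is the image of $\mathbb B$ under a bi-Lipschitz homeomorphism of $\mathbb R^d$. If the $g_n$ are similarities, then $\partial K$ is a Lipschitz spiral graph.*

Finally, we treat copies with no separation at all. Call $K$ *spiral-shaped* if $z+e^{-t(I+A)}(K-z)\subset K$ for some $z$, some skew-symmetric $A$ and all $t\ge0$. Let $\lambda(K)$ be the supremum of the ratios $r<1$ of similarities that map $K$ into itself.

**Theorem D.** *Let $K$ be compact with nonempty interior. Then $\lambda(K)=1$ if and only if $K$ is spiral-shaped. If $K$ is not spiral-shaped, every strictly decreasing sequence of similar copies $K_n$ shrinks exponentially, with $\operatorname{diam}K_{n+1}\le\lambda(K)\operatorname{diam}K_n$.*

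The exponential alternative applies, for example, to the Koch snowflake (Section 7).

### Sources of the ideas

Proposition 3 uses the limiting argument from the Cartan–von Neumann closed subgroup theorem, which is standard in the theory of Lie semigroups [HHL]. Eppstein [E, Section 2] remarks that a planar set which shrinks *continuously* into itself can do so along logarithmic spirals, and that it need not be star-shaped. Theorem D is a discrete version of that remark in all dimensions. The passage from a flow to a graph extends the classical fact that a bounded domain star-shaped with respect to a ball is bounded by a Lipschitz radial graph; see [L, Theorem 2.3]. The exponent $\alpha(a)$ is a scale-invariant variant of the Besicovitch–Taylor index [BT].

## 2. Preliminaries

We write $|E|$ for Lebesgue measure. The symbols $\lesssim$ and $\asymp$ hide constants independent of the running indices and scales.

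For compact sets $E,E'$, put $\operatorname{gap}(E,E')=\operatorname{dist}(E,\mathbb R^d\setminus E')$. For $\delta>0$, we have $\operatorname{gap}(E,E')\ge\delta$ if and only if $E+\delta\mathbb B\subset E'$. If $E\subset\operatorname{int}E'$, every segment from $E$ to $\mathbb R^d\setminus E'$ meets both boundaries, so
$$\operatorname{gap}(E,E')=\operatorname{dist}(\partial E,\partial E'). \tag{4}$$

**Lemma 1.** *If $S=\partial K$ admits $a$ through similarities $g_n$, then $K_n=g_nK$ is an $a$-nest.*

*Proof.* Let $n$ be large. By (1), $K_n\subset x_0+c_1a_n\mathbb B$. The connected set $S_n$ misses $\partial K_{n+1}$, and its farthest point from $x_0$ lies outside $K_{n+1}$. Hence $S_n\cap K_{n+1}=\emptyset$.

The connected set $K_{n+1}$ thus misses $\partial K_n$, and it contains $x_0\in\operatorname{int}K_n$. So $K_{n+1}\subset\operatorname{int}K_n$, and (3) follows from (1) and (4). ∎

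Deleting finitely many initial terms of $a$ changes neither $\Theta(a)$ nor $\alpha(a)$. When proving necessary conditions, we therefore assume that (3) holds for all $n\ge1$.

**Lemma 2.** *Let $K$ be compact with nonempty interior, and let $K_n=g_nK$ be an $a$-nest with $g_n$ invertible and affine. Then the maps $g_n/a_n$ are $L$-bi-Lipschitz for some $L$ independent of $n$.*

*Proof.* Take $x_0\in\bigcap K_n$. Iterating (3) gives $K_m+c(a_n-a_m)\mathbb B\subset K_n$ for $m>n$. Hence $x_0+ca_n\mathbb B\subset K_n$. If $K$ contains a ball of radius $\rho$, comparing diameters gives
$$2\rho\|Dg_n\|\le Ca_n,\qquad 2ca_n\|(Dg_n)^{-1}\|\le\operatorname{diam}K.\qquad∎$$

## 3. From self-embeddings to a flow

For an invertible affine map $h$, let
$$\tau(h)=-\tfrac1d\log|\det Dh|,\qquad \sigma(h)=\min_{|v|=1}|Dh\,v|.$$
The function $\tau$ is a homomorphism. A similarity of ratio $r$ has $\tau=\log(1/r)$ and $\sigma=r$.

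**Proposition 3.** *Let $K$ be compact with nonempty interior, let $G$ be a closed subgroup of the affine group of $\mathbb R^d$, and let $\kappa\ge0$. Suppose that $h_j\in G$ satisfy*
$$0<\tau_j:=\tau(h_j)\to0,\qquad h_jK+\kappa\tau_j\mathbb B\subset K. \tag{5}$$
*Then $G$ has a one-parameter subgroup $(\phi_t)$ such that $\tau(\phi_t)=t$ and, for all $t\ge0$,*
$$\phi_tK+\eta(t)\mathbb B\subset K,\qquad\text{where }\ \eta(t)=\kappa\int_0^t\sigma(\phi_s)\,ds. \tag{6}$$

The difficulty is that $h_j$ might move points by much more than $\tau_j$. We show that such motion can come only from symmetries of $K$.

*Proof.* **Step 1: compactness.** Let $\Sigma=\{h\in G:hK\subset K\}$. This is a closed semigroup, and $\tau\ge0$ on $\Sigma$ by comparison of volumes. Since $K$ is bounded and contains a ball, the linear parts of elements of $\Sigma$ are bounded, and hence so are their translation parts. An upper bound on $\tau$ keeps the determinant away from $0$. Therefore $\Sigma_T=\{h\in\Sigma:\tau(h)\le T\}$ is compact for each $T\ge0$.

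We claim that $\Sigma_0$ equals $H=\{h\in G:hK=K\}$. Clearly $H\subset\Sigma_0$. If $h\in\Sigma_0$, its powers lie in $\Sigma_0$, so $h^{m_i}$ converges in $G$ for some $m_1<m_2<\cdots$. Then $h^{-1}=\lim h^{m_{i+1}-m_i-1}\in\Sigma$, and so $h\in H$.

**Step 2: removing symmetries.** Multiplying $h_j$ on the right by an element of $H$ changes neither $h_jK$ nor $\tau_j$. By Step 1, a subsequence of $(h_j)$ converges to an element of $H$. We may therefore assume that $h_j\to\mathrm{id}$.

Both $G$ and $H$ are Lie groups. Let $\mathfrak h\subset\mathfrak g$ be their Lie algebras, and choose a vector space complement $\mathfrak g=\mathfrak m\oplus\mathfrak h$. The map $(X,Y)\mapsto\exp X\exp Y$ from $\mathfrak m\times\mathfrak h$ to $G$ is a local diffeomorphism at the origin. After another right multiplication by elements of $H$, we may assume that
$$h_j=\exp X_j,\qquad X_j\in\mathfrak m,\qquad X_j\to0 .$$
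Write $\tau(\exp X)=\ell(X)$, where $\ell$ is a linear functional on $\mathfrak g$. Then $\ell(X_j)=\tau_j>0$, so $X_j\neq0$.

**Step 3: the limit direction contracts.** Fix a norm on $\mathfrak g$. Pass to a subsequence along which $X_j/\|X_j\|$ converges to a unit vector $X\in\mathfrak m$. For $t\ge0$,
$$\exp(tX)=\lim_j h_j^{\lfloor t/\|X_j\|\rfloor}\in\Sigma .$$
Thus $\ell(X)\ge0$. If $\ell(X)=0$, then $\exp(tX)\in\Sigma_0=H$ for all $t\ge0$. This would give $X\in\mathfrak h\cap\mathfrak m=\{0\}$, which is false. Hence $\ell(X)>0$, and
$$Z_j:=X_j/\tau_j\longrightarrow Z:=X/\ell(X).$$
Put $\phi_t=\exp(tZ)$. Then $\tau(\phi_t)=t$.

**Step 4: the gaps add up.** By (5), for $i\ge0$,
$$h_j^{i+1}K+\kappa\tau_j\sigma(h_j^i)\mathbb B\subset h_j^i(h_jK+\kappa\tau_j\mathbb B)\subset h_j^iK .$$
Iterating gives
$$h_j^mK+\Big(\kappa\tau_j\sum_{i=0}^{m-1}\sigma\big(\exp(i\tau_jZ_j)\big)\Big)\mathbb B\subset K .$$
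Take $m=\lfloor t/\tau_j\rfloor$ and let $j\to\infty$. Then $h_j^m\to\phi_t$, and the Riemann sum in brackets tends to $\eta(t)$. Since $K$ is closed, (6) follows. ∎

Suppose $G$ is the similarity group. Then $Z$ is an affine vector field whose linear part is a scalar matrix plus a skew-symmetric one. The normalization $\tau(\phi_t)=t$ makes this linear part $-(I+A)$, with $A$ skew-symmetric. This matrix is invertible, so $Z$ has a unique zero $z$, and
$$\phi_t(x)=z+e^{-t(I+A)}(x-z). \tag{7}$$

**Proof of Theorem D.** If $\lambda(K)=1$, apply Proposition 3 to the similarity group with $\kappa=0$. By (6) and (7), $K$ is spiral-shaped. The converse is immediate.

If $g_{n+1}K\subsetneq g_nK$, then $g_n^{-1}g_{n+1}\in\Sigma\setminus H$. By Step 1 its ratio is less than $1$, and hence at most $\lambda(K)$. ∎

## 4. Rigidity: proof of Theorem C

**Step 1: choosing good indices.** Let $v_k=|\det Dg_k|^{1/d}$. By Lemma 2, $a_k/L\le v_k\le La_k$. By (3), the volumes $|K_k|$ decrease strictly, and so do the $v_k$.

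Let $\Theta=\Theta(a)>0$ and $\delta>0$. By the definition of $\Theta$, there is an $n$ for which the set $J=\{k\ge n:\varepsilon_k\le\delta\}$ satisfies
$$\sum_{k\in J}\Delta_k\ge\tfrac12\Theta a_n .$$
On the other hand, $\sum_{k\in J}(v_k-v_{k+1})\le v_n\le La_n$. So some $k\in J$ satisfies $v_k-v_{k+1}\le(2L/\Theta)\Delta_k$.

For this $k$, put $h=g_k^{-1}g_{k+1}$ and $C_1=2L^2/\Theta$. Then
$$0<1-e^{-\tau(h)}=\frac{v_k-v_{k+1}}{v_k}\le C_1\varepsilon_k .$$
If $C_1\delta\le1/2$, this gives $0<\tau(h)\le2C_1\varepsilon_k\le2C_1\delta$. Applying $g_k^{-1}$ to (3) gives
$$hK+(c\varepsilon_k/L)\mathbb B\subset K .$$
Letting $\delta\to0$, we obtain maps satisfying (5) with $\kappa=c/(2C_1L)>0$.

Apply Proposition 3. Take $G$ to be the similarity group if all the $g_n$ are similarities, and the affine group otherwise. We obtain a flow satisfying (6), with $\eta(t)\ge\kappa'\min(t,1)$ for some $\kappa'>0$.

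**Step 2: polar coordinates for the flow.** Write $D\phi_t=e^{-tM}$. The convex hull $Q$ of $K-K$ is the unit ball of a norm. By (6), $e^{-M}Q+\eta(1)\mathbb B\subset Q$, so $e^{-M}$ is a strict contraction in that norm.

It follows that $e^{-tM}\to0$ exponentially and that $M$ is invertible. So the flow has a fixed point $z$, and we translate so that $z=0$. Letting $t\to\infty$ in (6) shows that $0\in\operatorname{int}K$.

Define a positive definite quadratic form and an ellipsoid by
$$q(x)=2\int_0^\infty|e^{-tM}x|^2\,dt,\qquad E=\{q=1\}.$$
For $x\ne0$, the function $s\mapsto q(e^{sM}x)$ has derivative $2|e^{sM}x|^2>0$ and increases from $0$ to $\infty$. Every nonzero orbit therefore crosses $E$ exactly once, and transversally. Thus
$$\Psi:\mathbb R\times E\to\mathbb R^d\setminus\{0\},\qquad\Psi(s,\xi)=e^{sM}\xi,$$
is a diffeomorphism. In the similarity case $M=I+A$ by (7), so $q(x)=|x|^2$ and $E=\mathbb S$.

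**Step 3: the boundary is a Lipschitz graph.** Let $u(\xi)=\max\{s:\Psi(s,\xi)\in K\}$. This is a bounded function on $E$, because $K$ is a compact neighbourhood of $0$. If $s<u(\xi)$, then $\Psi(s,\xi)=\phi_{u(\xi)-s}\Psi(u(\xi),\xi)$, so (6) gives
$$\Psi(s,\xi)+\eta\big(u(\xi)-s\big)\mathbb B\subset K. \tag{8}$$
Consequently
$$K=\{0\}\cup\{\Psi(s,\xi):s\le u(\xi)\},\qquad \partial K=\{\Psi(u(\xi),\xi):\xi\in E\}.$$

Suppose that $t=u(\xi)-u(\xi')>0$, and put $s=u(\xi')$. The boundary point $\Psi(s,\xi')$ is not in the interior of the ball in (8). Hence
$$\kappa'\min(t,1)\le\eta(t)\le|e^{sM}(\xi-\xi')|\lesssim|\xi-\xi'| .$$
Since $u$ is bounded, it follows that $u$ is Lipschitz. In the similarity case this proves (2).

**Step 4: a global bi-Lipschitz map.** Choose $T>2\max|u|$, and let $\chi(s)=\max(0,1-|s|/T)$. The map
$$(s,\xi)\mapsto(s+\chi(s)u(\xi),\ \xi)$$
is Lipschitz, and its first coordinate has slope between $1/2$ and $3/2$ in $s$. It is therefore a bi-Lipschitz homeomorphism of $\mathbb R\times E$. It is the identity for $|s|\ge T$.

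Conjugate it by $\Psi$ and extend it by fixing $0$. The resulting homeomorphism of $\mathbb R^d$ and its inverse are locally Lipschitz. They equal the identity outside a compact subset of $\mathbb R^d\setminus\{0\}$, so both are Lipschitz. This homeomorphism maps $\{q\le1\}$, a linear image of $\mathbb B$, onto $K$. ∎

## 5. Proof of Theorem A

The implications 4 ⇒ 1 ⇒ 2 are clear. Lemma 1 and Theorem C give 2 ⇒ 3 and the final assertion.

It remains to prove 3 ⇒ 4. Moving $S$ along its spiral flow gives gaps of the right order, but (1) demands equalities. We obtain them by building the collection from the inside out.

Let $S=\partial K$ be as in (2). Assume that $z=0$, and put $M=I+A$.

**Step 1: the flow expands $K$ evenly.** We show that there are constants $0<\kappa\le\Lambda$ with
$$K+\kappa(e^t-1)\mathbb B\ \subset\ e^{tM}K\ \subset\ K+\Lambda(e^t-1)\mathbb B\qquad(t\ge0). \tag{9}$$
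Define two maps fixing $0$ by
$$P_u(x)=e^{u(x/|x|)}x,\qquad T_A(x)=e^{(\log|x|)A}x .$$
Their inverses are $P_{-u}$ and $T_{-A}$. The maps $P_{\pm u}$ are Lipschitz, because
$$\Big|\frac x{|x|}-\frac y{|y|}\Big|\le\frac{2|x-y|}{|x|}. \tag{10}$$
The maps $T_{\pm A}$ are Lipschitz, because for $0<|x|\le|y|$,
$$|T_Ax-T_Ay|\le|x-y|+\|A\|\,|x|\log\frac{|y|}{|x|}\le(1+\|A\|)|x-y| .$$

Hence $F=T_A\circ P_u$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$. It satisfies $F(e^s\xi)=e^{(s+u(\xi))M}\xi$ for $\xi\in\mathbb S$. So $F(\mathbb S)=S$, $F(\mathbb B)=K$ and $F(e^t\mathbb B)=e^{tM}K$. The first inclusion in (9) follows with $\kappa=1/\operatorname{Lip}(F^{-1})$. The second follows from
$$|e^{tM}x-x|\le\int_0^t\|M\|e^s|x|\,ds=\|M\|\,|x|\,(e^t-1).$$

**Step 2: adding one sphere.** Put $c=\kappa/\Lambda\in(0,1]$. For similarities $g,g'$, let
$$m(g)=\max_{x\in gK}|x|=\max_{x\in gS}|x|,\qquad \gamma(g,g')=\operatorname{gap}(gK,g'K).$$
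Both functions are continuous. For $\gamma$, this is seen from the formula
$$\gamma(g,g')=\sigma(g')\min_{x\in K}\operatorname{dist}\big(g'^{-1}gx,\ \mathbb R^d\setminus K\big).$$

*Claim. For every similarity $g$ and every $b>m(g)$, there is a similarity $g'$ with $m(g')=b$ and $\gamma(g,g')=c\,(b-m(g))$.*

Let $r$ be the ratio of $g$. By continuity, there is $t>0$ such that $g_*=g\circ e^{tM}$ has $m(g_*)=b$. By (9),
$$b-m(g)\le r\Lambda(e^t-1),\qquad \gamma(g,g_*)\ge r\kappa(e^t-1)\ge c\,(b-m(g)).$$
For $s\ge0$, define the similarity
$$f_s(x)=\frac{b}{m(g_*+se_1)}\,\big(g_*(x)+se_1\big).$$
Then $f_0=g_*$, and $m(f_s)=b$ for all $s$. The ratio of $f_s$ tends to $0$ as $s\to\infty$. So for large $s$ we have $gK\not\subset f_sK$, and hence $\gamma(g,f_s)=0$. The intermediate value theorem proves the claim.

**Step 3: passing to the limit.** Let $a$ be any rate. For each $N$, let $g_N^N$ be the dilation about $0$ with $m(g_N^N)=a_N$. Applying the claim repeatedly, we obtain $g^N_{N-1},\dots,g^N_1$ with
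$$m(g_n^N)=a_n,\qquad\gamma(g_{n+1}^N,g_n^N)=c\Delta_n\qquad(n<N).$$
Since $0\in g_N^NK$, these relations imply
$$c\Delta_n\mathbb B\subset g_n^NK\subset a_n\mathbb B\qquad(n<N).$$

For fixed $n$, the maps $g_n^N$ with $N>n$ therefore lie in a compact subset of the similarity group. Along a diagonal subsequence, $g_n^N\to g_n$ for every $n$. In the limit,
$$m(g_n)=a_n,\qquad \gamma(g_{n+1},g_n)=c\Delta_n,\qquad c\Delta_n\mathbb B\subset g_nK .$$
So the spheres $g_nS$ surround $0$. By (4), they satisfy (1) for all $n\ge1$, with $c_1=1$ and $c_2=c$. ∎

## 6. Proof of Theorem B

### 6.1. The upper bound

Suppose that $S=\partial K$ admits $a$. By Lemmas 1 and 2, the sets $K_k=g_kK$ satisfy (3), and the maps $g_k/a_k$ are $L$-bi-Lipschitz homeomorphisms of $\mathbb R^d$. We use nothing else, so the bound also holds for nonlinear copies with these two properties.

Let $U(t)=\{x:\operatorname{dist}(x,S)<t\}$ and $U_k=U(c\varepsilon_k/L)$. Points of $g_k(U_k\cap K)$ lie in $K_k$, at distance less than $c\Delta_k$ from $\partial K_k$. Points of $g_{k+1}(U_k\setminus K)$ lie outside $K_{k+1}$, at distance less than $c\Delta_k$ from it. By (3), both sets are contained in $K_k\setminus K_{k+1}$.

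Put $w_k=|K_k|^{1/d}\lesssim a_k$. We obtain
$$a_{k+1}^d|U_k|\le2L^d\,(w_k^d-w_{k+1}^d)\lesssim a_k^{d-1}(w_k-w_{k+1}).$$
Thus $a_k|U_k|\lesssim w_k-w_{k+1}$ whenever $\varepsilon_k\le1/2$.

Let $\beta>d-\underline{\dim}_BS$. Since
$$\underline{\dim}_BS=d-\limsup_{t\to0}\frac{\log|U(t)|}{\log t},$$
we have $|U_k|\gtrsim\varepsilon_k^\beta$. Hence $a_k\varepsilon_k^\beta\lesssim w_k-w_{k+1}$ if $\varepsilon_k\le1/2$. If $\varepsilon_k>1/2$, then $a_k\varepsilon_k^\beta\le a_k\le2\Delta_k$. Summing gives
$$\sum_{k\ge n}a_k\varepsilon_k^\beta\lesssim w_n+a_n\lesssim a_n .$$
So $\alpha(a)\le\beta$. This proves $\underline{\dim}_BS\le d-\alpha(a)$.

### 6.2. Cones with rough caps

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A function $W$ *has modulus* $\omega$ if $|W(s)-W(t)|\le\omega(|s-t|)$ for all $s,t$.

Let $\mathcal C$ be the closed convex circular cone with apex $0$, axis $e_1$ and half-angle $\theta$, where $\sin\theta=1/10$. Thus $\operatorname{dist}(e_1,\mathbb R^d\setminus\mathcal C)=1/10$. For a continuous function $W:\mathbb R\to[0,1/16]$, put
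$$N(y)=|y|\big(1+W(y_2/|y|)\big),\quad N(0)=0,\qquad K_W=\{y\in\mathcal C:N(y)\le1\}.$$
A radial homeomorphism of $\mathbb R^d$ maps the convex body $\mathcal C\cap\mathbb B$ onto $K_W$. So $S_W=\partial K_W$ is a topological sphere.

**Lemma 4.** *If $W$ has a modulus $\omega$ with $\|\omega\|_a\le1/16$, then $S_W$ admits $a$.*

*Proof.* Define
$$r_n=\tfrac54a_n+4\sum_{k\ge n}a_k\omega(\varepsilon_k)\in\big[\tfrac54a_n,\tfrac32a_n\big],\qquad K_n=r_nK_W-a_ne_1 .$$
Since $N(a_ne_1)\le\frac{17}{16}a_n<r_n$, we have $0\in\operatorname{int}K_n$. For $y\in r_nK_W$ we have $|y|\le\frac32a_n<2a_n\cos\theta$, so
$$|y-a_ne_1|^2\le a_n^2+|y|\big(|y|-2a_n\cos\theta\big)\le a_n^2 .$$
Equality holds at $y=0$. Hence $\max_{K_n}|x|=a_n$.

Now let $x\in K_{n+1}$ and $|v|\le\Delta_n/10$. Put
$$y=x+a_{n+1}e_1,\qquad y'=x+v+a_ne_1=y+(\Delta_ne_1+v).$$
Then $y,y'\in\mathcal C$ and $y'\neq0$. Also $|y'-y|\le\frac{11}{10}\Delta_n$ and $|y|\le N(y)\le r_{n+1}\le4a_n$.

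By concavity, $s\mapsto s\,\omega(4\Delta_n/s)$ is nondecreasing. Using (10), we obtain
$$N(y')-N(y)\le\tfrac{17}{16}\cdot\tfrac{11}{10}\Delta_n+|y|\,\omega\Big(\frac{4\Delta_n}{|y|}\Big)\le\tfrac54\Delta_n+4a_n\omega(\varepsilon_n)=r_n-r_{n+1},$$
where the term containing $|y|$ is omitted if $y=0$. Thus $N(y')\le r_n$, which means that $x+v\in K_n$. So $\operatorname{gap}(K_{n+1},K_n)\ge\Delta_n/10$.

Equality holds, because $K_n\subset\mathcal C-a_ne_1$ and the apex of $K_{n+1}$ is at distance $\Delta_n/10$ from the complement of this cone. By (4), condition (1) holds with $c_1=1$ and $c_2=1/10$. ∎

Let $\Gamma$ be the graph of $W$ over $[0,1/20]$. The sphere $S_W$ contains the cap $\{\xi/(1+W(\xi_2)):\xi\in\mathbb S\cap\mathcal C\}$. The map
$$y\mapsto\Big(\frac{y_2}{|y|},\ \frac1{|y|}-1,\ \frac{y_3}{|y|},\dots,\frac{y_d}{|y|}\Big)$$
is Lipschitz on this cap. Its image contains $\Gamma\times B'$, where $B'$ is the ball of radius $1/20$ about $0$ in $\mathbb R^{d-2}$.

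The slicing inequality [Ma, Theorem 7.7], applied to the projection onto $B'$, gives $\mathcal H^{s+d-2}(\Gamma\times B')\gtrsim\mathcal H^s(\Gamma)$. For $d=2$ this is trivial. Therefore
$$\mathcal H^1(\Gamma)=\infty\ \Longrightarrow\ \mathcal H^{d-1}(S_W)=\infty,\qquad\qquad \dim_HS_W\ge d-2+\dim_H\Gamma. \tag{11}$$

### 6.3. Choosing the cap

Fix disjoint nondegenerate closed intervals $I_j\subset[0,1/20]$, $j\ge1$. In each of the two cases below we choose functions $W_j\ge0$ that vanish outside $I_j$ and have moduli $\omega_j$ with
$$\sup\omega_j\le2^{-j-4},\qquad\|\omega_j\|_a\le2^{-j-4}. \tag{12}$$
Then $W=\sum W_j$ takes values in $[0,1/16]$. It has the modulus $\omega=\sum\omega_j$, and $\|\omega\|_a\le1/16$. By Lemma 4, $S_W$ admits $a$.

**Part 1.** Suppose that $\Theta(a)=0$. From
$$\min(t,\delta)\le t\mathbf 1_{t\le\sqrt\delta}+\sqrt\delta\,t$$
we get $\|\min(t,\delta)\|_a\to0$ as $\delta\to0$.

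Divide $I_j$ into $m_j$ equal intervals. On $I_j$, let $W_j$ be $|I_j|^{-1}$ times the distance to the set of their endpoints. This function has the modulus
$$\omega_j(t)=|I_j|^{-1}\min\big(t,\ |I_j|/m_j\big),$$
which satisfies (12) if $m_j$ is large enough. Each $W_j$ has total variation $1$, so $\Gamma$ has infinite length. By (11), $\mathcal H^{d-1}(S_W)=\infty$.

**Sharpness in Part 2.** If $\alpha(a)=1$, take the round sphere. Otherwise choose $\beta_j\in(\alpha(a),1)$ decreasing to $\alpha(a)$. Then $\|t^{\beta_j}\|_a<\infty$ for each $j$.

For $0<\beta<1$, the Weierstrass function
$$x\mapsto\sum_{i\ge0}2^{-\beta i}\big(1-\cos(2\pi2^ix)\big),\qquad 0\le x\le1,$$
is nonnegative, is $\beta$-Hölder, and vanishes at $0$ and $1$. By Shen's theorem [S], its graph has Hausdorff dimension $2-\beta$.

Take this function with $\beta=\beta_j$, transfer it affinely to $I_j$, and extend it by $0$. Let $W_j$ be a small positive multiple of the result. It has a modulus $\omega_j(t)=b_j\min(t,1)^{\beta_j}$, with $b_j$ as small as we wish, so (12) can be arranged.

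Then $\dim_H\Gamma\ge2-\beta_j$ for every $j$. By (11) and Section 6.1,
$$d-\alpha(a)\le\dim_HS_W\le\underline{\dim}_BS_W\le d-\alpha(a).\qquad∎$$

## 7. Examples

**A sphere that admits every rate but is not star-shaped.** In (2), take $z=0$ and $u(\xi)=\xi_1^2$. Define $A$ by $Ae_1=\pi e_2$, $Ae_2=-\pi e_1$ and $Ae_i=0$ for $i>2$. By Theorem A, $S$ admits every rate.

The set of star centres of $K$ is convex, and $K=-K$. So if $K$ were star-shaped, it would be star-shaped about $0$. But $y=e^{I+A}e_1$ lies in $K$, whereas $e^{-1/2}y=e^{(I+A)/2}e_2$ does not, since $u(e_2)=0$. Hence the matrix $A$ cannot be omitted from Theorem A.

**A real-analytic sphere that admits no gradual rate.** Let $K$ be the image of $\mathbb B$ under the real-analytic diffeomorphism
$$(x_1,x')\mapsto\big(x_1,\ (x_1^2+\tfrac1{100})x'\big).$$
Consider the affine vector fields whose forward flows map $K$ into itself. They form a convex cone, by the Lie product formula
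$$\exp t(X+Y)=\lim_{m\to\infty}\big(\exp(tX/m)\exp(tY/m)\big)^m .$$
This cone is invariant under conjugation by the $2^d$ sign changes of the coordinates, since these preserve $K$.

Averaging a field $-(I+A)(x-z)$ over these conjugations gives the field $-x$. So if $K$ were spiral-shaped, it would be star-shaped about $0$. But $y=\frac12e_1+\frac15e_2$ lies in $K$, and $y/5$ does not. Thus $K$ is not spiral-shaped. By Theorems A and D, $\partial K$ admits no gradual rate, and $\lambda(K)<1$.

**The Koch snowflake.** Let $K$ be the closed Koch snowflake domain. Let $p$ be the tip of a triangle added in its construction, and let $v$ be the direction in which that triangle points. Everything erected later on an edge lies in the isosceles triangle over that edge with base angles $30^\circ$. So near $p$, the set $K$ lies in the half-plane $\langle x-p,v\rangle\le0$.

Suppose that the forward flow of $X(x)=-(I+A)(x-z)$ maps $K$ into itself. Then $\langle X(p),v\rangle\le0$ at every such tip. There are six directions $v$, forming three opposite pairs, and the tips pointing in each direction are dense in $\partial K$. By continuity, $X=0$ on $\partial K$. This is impossible, since $X$ has only one zero.

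Hence $\lambda(K)<1$. Strictly nested similar snowflakes therefore shrink exponentially, even if their boundaries are allowed to touch.
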